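\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cP}{\mathcal{P}}

\title{Skew Symplectic and Orthogonal Schur Functions\\ by Column Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Li and Wang proved that the coefficients in the branching rule for
symplectic and even orthogonal characters are at once Jacobi--Trudi
determinants, matrix elements of vertex operators, and sums over
Gelfand--Tsetlin patterns. We give a short, self-contained proof that treats the
two types together. The determinants appear when the usual column reduction of
Weyl's bialternant is stopped partway. The matrix elements are then identified
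by extracting a coefficient, and the patterns by the Cauchy--Binet formula.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 05E05; 17B69.
\end{abstract}

\section{Introduction}

Let $\cP_n$ be the set of \emph{generalized partitions} with $n$ parts, that is,
of integer sequences $\lambda_1\ge\dots\ge\lambda_n\ge0$. Weyl's formulas
\cite{Weyl} attach to $\lambda\in\cP_n$ and $t=(t_1,\dots,t_n)$ the symplectic
and orthogonal Schur functions
\begin{align}
{\rm sp}_\lambda(t^\pm)&=
\frac{\det\big(t_j^{\lambda_i+n-i+1}-t_j^{-(\lambda_i+n-i+1)}\big)_{i,j=1}^n}
     {\det\big(t_j^{n-i+1}-t_j^{-(n-i+1)}\big)_{i,j=1}^n},\label{e:sp}\\
{\rm o}_\lambda(t^\pm)&=(1+\delta_{\lambda_n>0})\,
\frac{\det\big(t_j^{\lambda_i+n-i}+t_j^{-(\lambda_i+n-i)}\big)_{i,j=1}^n}
     {\det\big(t_j^{n-i}+t_j^{-(n-i)}\big)_{i,j=1}^n}.\label{e:o}
\end{align}
Here $\delta_A$ is $1$ or $0$ according as $A$ is true or false, and both
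functions are $1$ when $n=0$. We write $\chi$ for either of ${\rm sp}$ and
${\rm o}$. Let $n=l+N$, and split the variables into $y=(y_1,\dots,y_l)$ and
$x=(x_1,\dots,x_N)$. The \emph{skew} functions $\chi_{\lambda/\mu}$ are the
coefficients in the general branching rule
\begin{equation}\label{e:branch}
\chi_\lambda(y^\pm;x^\pm)=\sum_{\mu\in\cP_l}\chi_\mu(y^\pm)\,\chi_{\lambda/\mu}(x^\pm).
\end{equation}
They depend on $l$, so trailing zeros of $\mu$ matter. Existence and uniqueness
of this expansion are proved below.

Koike and Terada \cite{KT} introduced these functions and described them by
tableaux, which Ayyer and Fischer \cite{AF} recast as patterns. The main result
of Jing, Li and Wang \cite[Propositions 3.3, 3.4, 3.8, 3.9 and Theorem 4.6]{JLW}
is the chain of equalities
\begin{equation}\label{e:main}
\chi_{\lambda/\mu}(x^\pm)=\det\big(A^\chi_{ij}\big)_{i,j=1}^{n}
=\langle\mu^\chi|\Gamma_+(x^\pm)|\lambda^\chi\rangle
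=\sum_{\nu}\operatorname{wt}^\chi(\nu).
\end{equation}
The last three members are a Jacobi--Trudi determinant, a matrix element of a
half vertex operator, and a sum over Gelfand--Tsetlin patterns. In \cite{JLW}
the matrix element serves as the definition and \eqref{e:branch} is one of the
conclusions, which amounts to the same assertion.

The proof in \cite{JLW} rests on Clifford-type relations among the modes of the
vertex operators, an orthonormality theorem, straightening by signed
permutations, and the non-skew Jacobi--Trudi formulas. A further cancellation
among modes produces the patterns. Albion, Fischer, H\"ongesberg and
Schreier-Aigner \cite{AFHS} found a second route to the determinants. They start
from the tableaux, prove dual Jacobi--Trudi formulas with a lattice path model
for each type, and then pass to complementary minors.

The purpose of this note is to prove all of \eqref{e:main}, for every $l$ and
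$N$, directly from \eqref{e:sp} and \eqref{e:o} and without those tools. One can
divide the Weyl numerator by the Weyl denominator one variable at a time, by
subtracting columns. We do this for the variables $x$ only. Each remaining
variable $y_j$ still occupies a single column, and expanding these columns gives
the branching rule and the skew Jacobi--Trudi identity simultaneously.

The individual devices have precedents. Hamel and King
\cite[Lemma 5 and Theorem 6]{HK} carry out the same kind of subtraction in all
the variables, with the same generating functions, to obtain flagged
Jacobi--Trudi identities for straight shapes. Okada \cite[Section 2.2]{Ok}
removes flags by column operations. In Section~\ref{s4} we split a determinant
into two determinants of type $A$, as Jing, Li, Wang and Ye
\cite[Section 3.2]{JLWY} do in the odd orthogonal case. Our contribution is the
observation that the interrupted reduction already gives the skew identity, and
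that the rest of \eqref{e:main} follows quickly from it.

Section~\ref{s2} fixes notation and recalls the vertex operators.
Section~\ref{s3} proves the first two equalities of \eqref{e:main}
(Theorems~\ref{t:JT} and~\ref{t:VO}), and Section~\ref{s4} proves the third
(Theorem~\ref{t:GT}). The applications to Cauchy-type identities in
\cite[Section 5]{JLW} are not discussed.

\section{Preliminaries}\label{s2}

For a variable $w$, put $\hat w=w+w^{-1}$ and consider the power series in $z$
\[
H_w=H_w(z)=\frac1{(1-wz)(1-w^{-1}z)},\qquad
H=H_{x_1}\cdots H_{x_N}=\sum_{k\in\mathbb Z}h_k(x^\pm)z^k .
\]
In particular $h_k=0$ for $k<0$. We have
\begin{equation}\label{e:H}
\frac1{H_w}=z(\hat z-\hat w),\qquad\text{and hence}\qquad
H_v-H_w=(\hat v-\hat w)\,zH_vH_w .
\end{equation}
The type enters through a pair of polynomials:
\[
(c,c^*)=(1,\,1-z^2)\quad\text{for }\chi={\rm sp},\qquad
(c,c^*)=(1-z^2,\,1)\quad\text{for }\chi={\rm o}.
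\]
Define $p_k(w)$ by $cH_w=\sum_{k\ge0}p_k(w)z^k$. In the symplectic case
$p_k(w)=(w^{k+1}-w^{-k-1})/(w-w^{-1})$. In the orthogonal case $p_0=1$ and
$p_k(w)=w^k+w^{-k}$ for $k>0$. In both cases $p_k(w)$ is a monic polynomial of
degree $k$ in $\hat w$, and
\begin{equation}\label{e:dual}
c^*(w)p_k(w)\in w^{-k}+w\,\mathbb Z[w].
\end{equation}

For $\lambda\in\cP_n$ and power series $f_1,\dots,f_n$ in $z$, let
\[
D_\lambda(f_1,\dots,f_n)=\det\big([z^{\lambda_i+n-i}]f_j\big)_{i,j=1}^n,
\]
where $[z^k]$ extracts the coefficient of $z^k$. This form is multilinear and
alternating, and we call its arguments columns. Put
$\Delta(t)=\prod_{i<j}(\hat t_i-\hat t_j)$. Since the $p_k$ are monic,
Vandermonde's formula gives $\det(p_{n-i}(t_j))=\Delta(t)$. Thus \eqref{e:sp}
and \eqref{e:o} both read
\begin{equation}\label{e:weyl}
\Delta(t)\,\chi_\lambda(t^\pm)=\det\big(p_{\lambda_i+n-i}(t_j)\big)_{i,j=1}^n
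=D_\lambda(cH_{t_1},\dots,cH_{t_n}).
\end{equation}
The lexicographically leading monomial here is $\prod_it_i^{\lambda_i+n-i}$. So
the $\chi_\lambda$ with $\lambda\in\cP_n$ are linearly independent, and the
coefficients in \eqref{e:branch} are unique.

The rest of this section is needed only for Theorem~\ref{t:VO}. Let $a_k$
$(k\ne0)$ satisfy $[a_j,a_k]=j\delta_{j,-k}$ and act on the Fock space
$\mathbb C[a_{-1},a_{-2},\dots]|0\rangle$, where $a_k|0\rangle=0$ and
$\langle0|a_{-k}=0$ for $k>0$, and $\langle0|0\rangle=1$. Set
\[
\Gamma_\pm(z)=\exp\Big(\sum_{k\ge1}\frac{a_{\pm k}}kz^k\Big),\qquad
\Gamma_+(t^\pm)=\prod_i\Gamma_+(t_i)\Gamma_+(t_i^{-1}),
\]
for any finite list of variables $t$. The vertex operators of \cite{Ba,JN} are
\begin{align*}
V(z)&=c(z)\,\Gamma_-(z)\,\Gamma_+(z^\pm)^{-1}=\sum_{k\in\mathbb Z}V_kz^{-k},\\
V^*(z)&=c^*(z)\,\Gamma_-(z)^{-1}\,\Gamma_+(z^\pm)=\sum_{k\in\mathbb Z}V^*_kz^{k}.
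\end{align*}
In \cite{JLW} they are called $Y,Y^*$ for $\chi={\rm sp}$ and $W,W^*$ for
$\chi={\rm o}$. For $\lambda\in\cP_n$ and $\mu\in\cP_l$, put
\[
|\lambda^\chi\rangle=V_{-\lambda_1}\cdots V_{-\lambda_n}|0\rangle,\qquad
\langle\mu^\chi|=\langle0|V^*_{-\mu_l}\cdots V^*_{-\mu_1}.
\]
We use only the following standard normal ordering.

\begin{Lemma}
With $G=H_{t_1}\cdots H_{t_n}$, we have
\begin{align}
\langle0|\Gamma_+(t^\pm)V(z_1)\cdots V(z_n)|0\rangle
&=\det\big(z_i^{i-1}\hat z_i^{\,j-1}c(z_i)G(z_i)\big)_{i,j=1}^n,\label{e:ket}\\
\langle0|V^*(y_l)\cdots V^*(y_1)
&=\Big(\prod_{i=1}^ly_i^{l-i}c^*(y_i)\Big)\Delta(y)\,\langle0|\Gamma_+(y^\pm).\label{e:bra}
\end{align}
\end{Lemma}

\begin{proof}
The commutation relations give
$\Gamma_+(w^\pm)\Gamma_-(z)=H_w(z)\Gamma_-(z)\Gamma_+(w^\pm)$. If exactly one of
the two operators is inverted, the scalar becomes the Laurent polynomial
$1/H_w(z)=z(\hat z-\hat w)$. Move every $\Gamma_-$ to the left, and use
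$\langle0|\Gamma_-=\langle0|$ and $\Gamma_+|0\rangle=|0\rangle$. The scalars
collected in the two cases are
\[
\prod_ic(z_i)G(z_i)\prod_{i<j}z_j(\hat z_j-\hat z_i)
\qquad\text{and}\qquad
\prod_ic^*(y_i)\prod_{i<j}y_i(\hat y_i-\hat y_j).
\]
The first is the determinant in \eqref{e:ket} by Vandermonde's formula, and the
second is the scalar in \eqref{e:bra}.
\end{proof}

\section{Branching rules and Jacobi--Trudi identities}\label{s3}

Throughout this section $l,N\ge0$, $n=l+N$, $\lambda\in\cP_n$ and $\mu\in\cP_l$.
We first compute the branching coefficients and then identify them with the
matrix elements.

\subsection{The determinants}

\begin{Proposition}\label{p:key}
For $0\le r<N$, let $q_r$ be any monic polynomial of degree $r$ in $\hat z$, and
put $g_r=z^{N-1}q_r\,cH$. Then \eqref{e:branch} holds, as a finite sum, with
\begin{equation}\label{e:key}
\chi_{\lambda/\mu}(x^\pm)=
D_\lambda\big(z^{\mu_1+n-1}H,\dots,z^{\mu_l+n-l}H,\;g_0,\dots,g_{N-1}\big).
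\end{equation}
\end{Proposition}

\begin{proof}
Write $(t_1,\dots,t_n)=(y_1,\dots,y_l,x_1,\dots,x_N)$ and
$F_m=c\prod_{i>m}(zH_{t_i})$. We claim that, for $0\le m\le n$,
\begin{equation}\label{e:step}
\Delta(t_1,\dots,t_m)\,\chi_\lambda(t^\pm)=
D_\lambda\big(F_mH_{t_1},\dots,F_mH_{t_m},\;F_{m+1}H_{t_{m+1}},\dots,F_nH_{t_n}\big).
\end{equation}
For $m=n$ this is \eqref{e:weyl}. To pass from $m$ to $m-1$, subtract column $m$
from each column $j<m$. By \eqref{e:H}, column $j$ becomes
$(\hat t_j-\hat t_m)F_{m-1}H_{t_j}$. Cancelling
$\prod_{j<m}(\hat t_j-\hat t_m)$ from both sides proves the claim.

Now take $m=l$. By \eqref{e:H}, column $l+1+r$ of \eqref{e:step} is
\[
c\,z^{N-1-r}H_{x_{r+1}}\cdots H_{x_N}
=z^{N-1}(\hat z-\hat x_1)\cdots(\hat z-\hat x_r)\,cH\qquad(0\le r<N).
\]
Any two sequences of monic polynomials of degrees $0,\dots,N-1$ are related by a
unitriangular matrix. We may therefore replace the last $N$ columns by
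$g_0,\dots,g_{N-1}$.

For $j\le l$, column $j$ is
$z^NH\cdot cH_{y_j}=\sum_{k\ge0}p_k(y_j)\,z^{k+N}H$, and only finitely many $k$
affect $D_\lambda$. Expand these $l$ columns by multilinearity. Terms with a
repeated $k$ vanish. Group the others by their set of indices $k$, written as
$\{\mu_i+l-i\}$ with $\mu\in\cP_l$. This gives
\[
\Delta(y)\,\chi_\lambda(y^\pm;x^\pm)=\sum_{\mu\in\cP_l}
\det\big(p_{\mu_i+l-i}(y_j)\big)_{i,j=1}^l\,
D_\lambda\big(z^{\mu_1+n-1}H,\dots,z^{\mu_l+n-l}H,g_0,\dots,g_{N-1}\big).
\]
By \eqref{e:weyl}, the $l\times l$ determinant is $\Delta(y)\chi_\mu(y^\pm)$.
Divide by $\Delta(y)$.
\end{proof}

\begin{Theorem}\label{t:JT}
We have $\chi_{\lambda/\mu}(x^\pm)=\det(A^\chi_{ij})_{i,j=1}^n$, where, with
$h_k=h_k(x^\pm)$ and $\mu_{l+1}=0$,
\begin{align*}
A^{\rm sp}_{ij}&=\begin{cases}
h_{\lambda_i-\mu_j-i+j},& j\le l+1,\\
h_{\lambda_i-i+j}+h_{\lambda_i-i-j+2l+2},& j>l+1,
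\end{cases}\\
A^{\rm o}_{ij}&=\begin{cases}
h_{\lambda_i-\mu_j-i+j},& j\le l,\\
h_{\lambda_i-i+j}-h_{\lambda_i-i-j+2l},& j>l.
\end{cases}
\end{align*}
\end{Theorem}

\begin{proof}
The first $l$ columns of \eqref{e:key} have the stated entries. For
$\chi={\rm sp}$, choose $q_0=1$ and $q_r=z^{-r}+z^r$ for $r>0$. For
$\chi={\rm o}$, choose $q_r=z^{-r}+z^{-r+2}+\dots+z^r$, so that
$cq_r=z^{-r}-z^{r+2}$. The remaining entries are then read off, with $r=j-l-1$,
from $[z^{\lambda_i+n-i}]\,z^{N-1+s}H=h_{\lambda_i-i+l+1-s}$.
\end{proof}

\subsection{The matrix elements}

\begin{Theorem}\label{t:VO}
We have
$\langle\mu^\chi|\Gamma_+(x^\pm)|\lambda^\chi\rangle=\chi_{\lambda/\mu}(x^\pm)$.
\end{Theorem}

\begin{proof}
Extract the coefficient of $z_1^{\lambda_1}\cdots z_n^{\lambda_n}$ from
\eqref{e:ket}, row by row. The result is
\[
\langle0|\Gamma_+(t^\pm)|\lambda^\chi\rangle
=D_\lambda\big(z^{n-1}cG,\;z^{n-1}\hat z\,cG,\;\dots,\;z^{n-1}\hat z^{\,n-1}cG\big)
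=\chi_\lambda(t^\pm),
\]
where the last step is Proposition~\ref{p:key} with $l=0$ and
$q_r=\hat z^{\,r}$. Next apply \eqref{e:bra} to the vector
$\Gamma_+(x^\pm)|\lambda^\chi\rangle$. Using the preceding formula with
$t=(y,x)$, and then \eqref{e:branch} and \eqref{e:weyl}, we get
\begin{align*}
\langle0|V^*(y_l)\cdots V^*(y_1)\Gamma_+(x^\pm)|\lambda^\chi\rangle
&=\Big(\prod_{i=1}^ly_i^{l-i}c^*(y_i)\Big)\Delta(y)\,\chi_\lambda(y^\pm;x^\pm)\\
&=\sum_{\eta\in\cP_l}\chi_{\lambda/\eta}(x^\pm)
\det\big(y_i^{l-i}c^*(y_i)\,p_{\eta_j+l-j}(y_i)\big)_{i,j=1}^l .
\end{align*}
The coefficient of $y_1^{-\mu_1}\cdots y_l^{-\mu_l}$ on the left is the required
matrix element. By \eqref{e:dual}, the same coefficient of the last determinant
is $\det(\delta_{\mu_i+l-i,\,\eta_j+l-j})=\delta_{\mu\eta}$.
\end{proof}

\begin{Remark}
The case $N=0$ of Theorem~\ref{t:VO} is the orthonormality relation
$\langle\mu^\chi|\lambda^\chi\rangle=\delta_{\lambda\mu}$ of
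\cite[Theorem 2.3]{JLW}, which here is a consequence rather than an ingredient.
For $l=0$, Theorem~\ref{t:JT} gives Weyl's determinants, whose vertex operator
realization is due to Baker \cite{Ba} and Jing and Nie \cite{JN}.
\end{Remark}

\begin{Remark}
The proofs in this section apply unchanged to the odd orthogonal characters.
Take $(c,c^*)=(1+z,1-z)$, so that $p_k(w)=w^{-k}+w^{-k+1}+\dots+w^k$, and choose
$q_r=(z^{-r}+z^{r+1})/(1+z)$. The entries with $j>l$ become
$h_{\lambda_i-i+j}+h_{\lambda_i-i-j+2l+1}$, as found in \cite{AFHS,JLWY}.
\end{Remark}

\section{Gelfand--Tsetlin pattern representations}\label{s4}

The branching rule reduces the pattern formulas to the case of a single variable
$w$, which we settle in two lemmas. Write $|\alpha|=\sum_i\alpha_i$, and write
$\alpha\prec\beta$ if $\beta_i\ge\alpha_i\ge\beta_{i+1}$ for all $i\ge1$. Parts
beyond the end of a sequence are $0$, and a part with index $0$ is $+\infty$.
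For fixed $\lambda\in\cP_n$ and any $\kappa\in\mathbb Z^n$, put
\[
S_\kappa=\det\big(h_{\lambda_i-\kappa_j-i+j}(w^\pm)\big)_{i,j=1}^n .
\]
The first lemma is essentially the classical skew Jacobi--Trudi identity
\cite[Section I.5]{Mac} in the two variables $w,w^{-1}$. We include its standard
proof.

\begin{Lemma}\label{l:A}
Let $\kappa\in\mathbb Z_{\ge0}^n$ satisfy $\kappa_{j+1}\le\kappa_j+1$ for all
$j$. Then $S_\kappa=\sum_\alpha w^{2|\alpha|-|\lambda|-|\kappa|}$, where the
integers $\alpha_1,\dots,\alpha_n$ range independently over
\begin{equation}\label{e:range}
\max\{\lambda_{i+1},\kappa_i\}\le\alpha_i\le\min\{\lambda_i,\kappa_{i-1}\}.
\end{equation}
\end{Lemma}

\begin{proof}
For $u,v\ge0$ we have
$h_{u-v}(w^\pm)=\sum_{e\ge0}\delta_{u\ge e}\,\delta_{e\ge v}\,w^{2e-u-v}$. Take
$u=\lambda_i+n-i$ and $v=\kappa_j+n-j$. The Cauchy--Binet formula gives
\[
S_\kappa=\sum_{\alpha\in\cP_n}
\det\big(\delta_{\lambda_i-i\ge\alpha_j-j}\big)
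\det\big(\delta_{\alpha_i-i\ge\kappa_j-j}\big)\,w^{2|\alpha|-|\lambda|-|\kappa|}.
\]
For weakly decreasing sequences $(u_i)$ and $(v_j)$, each row of the matrix
$(\delta_{u_i\ge v_j})$ consists of zeros followed by ones, and the number of
ones weakly decreases down the rows. Unless these numbers are $n,n-1,\dots,1$,
there is a zero row or a repeated row. The determinant is therefore $1$ if
$u_1\ge v_1>u_2\ge v_2>\dots>u_n\ge v_n$, and $0$ otherwise. For the two
determinants above, these conditions together are \eqref{e:range}.
\end{proof}

\begin{Lemma}\label{l:one}
Let $n=l+1$, $\lambda\in\cP_n$, $\mu\in\cP_l$ and $m=\min\{\lambda_n,\mu_l\}$.
Then, with $\alpha$ running over $\cP_n$,
\begin{align*}
{\rm sp}_{\lambda/\mu}(w^\pm)&=\sum_{\mu\prec\alpha\prec\lambda}w^{2|\alpha|-|\lambda|-|\mu|},\\
{\rm o}_{\lambda/\mu}(w^\pm)&=(1+\delta_{\lambda_n>0}\,\delta_{\mu_l=0})
\sum_{\substack{\mu\prec\alpha\prec\lambda\\ \alpha_n\in\{0,m\}}}w^{2|\alpha|-|\lambda|-|\mu|}.
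\end{align*}
\end{Lemma}

\begin{proof}
Theorem~\ref{t:JT} with $N=1$ and linearity in the last column give
\[
{\rm sp}_{\lambda/\mu}(w^\pm)=S_{(\mu,0)},\qquad
{\rm o}_{\lambda/\mu}(w^\pm)=S_{(\mu,0)}-S_{(\mu,2)}.
\]
For $\kappa=(\mu,0)$, condition \eqref{e:range} says
$\mu\prec\alpha\prec\lambda$, so the first formula is Lemma~\ref{l:A}. Let $P$
be the part of that sum with $\alpha_n=0$. The $\alpha_i$ range independently,
so $S_{(\mu,0)}=P\sum_{a=0}^mw^{2a}$.

Suppose that $\mu_l>0$, which includes the case $l=0$. Then Lemma~\ref{l:A}
applies to $\kappa=(\mu,2)$. The ranges of $\alpha_1,\dots,\alpha_l$ are
unchanged, and $2\le\alpha_n\le m$. Hence
\[
{\rm o}_{\lambda/\mu}(w^\pm)
=P\Big(\sum_{0\le a\le m}w^{2a}-\sum_{2\le a\le m}w^{2a-2}\Big)
=P\sum_{a\in\{0,m\}}w^{2a},
\]
as required.

Suppose that $\mu_l=0$, so that $m=0$. Exchanging the last two columns gives
$-S_{(\mu,2)}=S_\kappa$ with $\kappa=(\mu_1,\dots,\mu_{l-1},1,1)$, and
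Lemma~\ref{l:A} applies to this $\kappa$. If $\lambda_n=0$, the range of
$\alpha_n$ is empty and $S_\kappa=0$. If $\lambda_n>0$, then $\alpha_n=1$, and
the other ranges are unchanged because
$\max\{\lambda_n,1\}=\max\{\lambda_n,0\}$. Since $|\kappa|=|\mu|+2$, we then
have $S_\kappa=P$. Thus
${\rm o}_{\lambda/\mu}(w^\pm)=(1+\delta_{\lambda_n>0})P$.
\end{proof}

For $\mu\in\cP_l$ and $\lambda\in\cP_{l+N}$, a \emph{symplectic pattern} of
shape $\lambda/\mu$ is a chain
\[
\nu\colon\quad\mu=\nu^{0}\prec\nu^{1}\prec\dots\prec\nu^{2N}=\lambda,
\qquad\nu^k\in\cP_{l+\lceil k/2\rceil}.
\]
It is an \emph{orthogonal pattern} if in addition
$\nu^{2i-1}_{l+i}\in\big\{0,\min\{\nu^{2i}_{l+i},\nu^{2i-2}_{l+i-1}\}\big\}$ for
$1\le i\le N$. The weights are
\[
\operatorname{wt}^{\rm sp}(\nu)=\prod_{i=1}^Nx_i^{2|\nu^{2i-1}|-|\nu^{2i}|-|\nu^{2i-2}|},
\qquad
\operatorname{wt}^{\rm o}(\nu)=2^{d(\nu)}\operatorname{wt}^{\rm sp}(\nu),
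\]
where $d(\nu)$ counts the $i\in\{1,\dots,N\}$ with $\nu^{2i}_{l+i}>0$ and
$\nu^{2i-2}_{l+i-1}=0$.

\begin{Theorem}\label{t:GT}
For $\mu\in\cP_l$ and $\lambda\in\cP_{l+N}$, we have
\[
\chi_{\lambda/\mu}(x^\pm)=\sum_\nu\operatorname{wt}^\chi(\nu),
\]
where $\nu$ runs over the symplectic patterns of shape $\lambda/\mu$ if
$\chi={\rm sp}$, and over the orthogonal ones if $\chi={\rm o}$.
\end{Theorem}

\begin{proof}
Use \eqref{e:branch} to split off $x_N,x_{N-1},\dots,x_1$ from
$\chi_\lambda(y^\pm;x^\pm)$ one at a time. Comparing coefficients of
$\chi_\mu(y^\pm)$ gives
\[
\chi_{\lambda/\mu}(x^\pm)=\sum\prod_{i=1}^N\chi_{\nu^{2i}/\nu^{2i-2}}(x_i^\pm),
\]
where the sum is over $\nu^{2i}\in\cP_{l+i}$ with $\nu^0=\mu$ and
$\nu^{2N}=\lambda$. Apply Lemma~\ref{l:one} to the $i$th factor, and call its
summation index $\nu^{2i-1}$.
\end{proof}

This completes the proof of \eqref{e:main}.

\begin{Remark}
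We never assumed that $\mu\subset\lambda$. If this inclusion fails there are no
patterns, so all four members of \eqref{e:main} vanish. For $l=0$,
Theorem~\ref{t:GT} gives the classical pattern formulas; see Proctor \cite{Pr}.
\end{Remark}

\end{document}
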